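# Goldstone's theorem for higher-form symmetries: perimeter laws and massless particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** A perimeter law for an operator charged under a continuous higher-form symmetry is usually taken to imply a Goldstone mode. We show that this inference needs more input, by constructing a gapped lattice gauge theory with an exact $U(1)$ 1-form symmetry and exponentially decaying interactions in which every Wilson loop has a perimeter law. The inputs that suffice are strict causality and a bound on the correlation of two loops. With them we prove gaplessness for 1-form symmetries, both in relativistic field theory and for finite-range lattice Hamiltonians. If the two loops obey a Coulomb law, we prove that the current creates a massless *particle*, and we bound its residue from below. Only one conserved current is needed.

## 1. Introduction

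One of the most appealing ideas in the study of generalized symmetries is that the photon is a Goldstone boson [1]. The theorem behind it was argued in [2,3] and is presented in the lectures [4]. It says that if an operator charged under a $U(1)$ $p$-form symmetry has a perimeter law, then the spectrum is gapless. Our goal is to put this theorem on a firm footing and to strengthen its conclusion from a gapless spectrum to a massless particle.

### 1.1 Motivation: what does a perimeter law prove?

The usual argument is short. One removes the perimeter term by defining $\overline W=e^{\kappa L}W$, where $L$ is the length of the loop. The Ward identity then forces $\langle J\,\overline W\rangle$ to fall off as a power of the distance, and one concludes that there is no gap.

Let us look at the last step. With a gap $m$, clustering bounds the correlation between the current and a loop of radius $R$ by $e^{-mR}$ *times the norm of the state the loop creates*. Removing the perimeter term has multiplied that norm by $e^{2\pi\kappa R}$. Unless $\kappa$ happens to be small, there is no contradiction.

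There is also a second issue. Power laws can come from a continuum, so even a correct proof of gaplessness would not produce a photon.

We will address both issues, and obtain the following results.

1. **Gaplessness.** If one loop and a pair of loops obey perimeter laws with the same coefficient, the current is gapless (Theorem 1). This also holds on the lattice (Theorem 4), a setting raised as an open problem in [2].
2. **A massless particle.** If the pair obeys a Coulomb law, the current has a massless pole, with a lower bound on its residue (Theorem 2). For bounded operators we find the constant explicitly, and it is optimal for $d>2p+2$ (Theorem 3).
3. **A counterexample.** An exact symmetry and a perimeter law alone do not imply gaplessness, even when interactions decay exponentially (Theorem 5).

Elsewhere the pole is often taken as the *definition* of symmetry breaking [5,6]. It has been derived when there is a second conserved current whose flux does not commute with the first [7,8,9], a situation that charged matter destroys. To our knowledge it has not been derived from a loop order parameter for a single current.

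Our strategy descends from the proofs for ordinary symmetries in [10,11], and from Swieca's use of Gauss's law to constrain the mass spectrum [12]. The window functions below are Ingham's [13]. Thick loops are studied as order parameters in [14].

## 2. Currents, loops and order parameters

### 2.1 The current

We work in Minkowski space of dimension $d=D+1\ge3$, with a unique vacuum $\Omega$ and Hamiltonian $H\ge0$. The current $J$ is a Hermitian, conserved $(p+1)$-form Wightman field, with $p\le d-2$. Its charge densities are $E^I=J^{0I}$, where $I$ is an increasing list of $p$ spatial indices. They have the spectral representation

$$
\sum_I\langle E^I(t,x)E^I(0)\rangle=n_p\int\rho(d\mu)\int\frac{d^Dk}{(2\pi)^D\,2\omega_k}\,|k|^2e^{-i\omega_kt+ik\cdot x},\tag{2.1}
$$

with $\omega_k=\sqrt{|k|^2+\mu^2}$ and $n_p=\binom{d-2}{p}$.

This is the familiar Källén–Lehmann form for a conserved vector. Indeed, the left side is the $00$ component of the covariant conserved tensor obtained from $\langle JJ\rangle$ by contracting $p$ indices. On each mass shell its symmetric part must be proportional to $k^\alpha k^\beta+\mu^2g^{\alpha\beta}$.

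The measure $\rho$ is positive and polynomially bounded. We write

$$
\varrho(m)=\rho([0,m]),\qquad Z=\varrho(0).
$$

The current is **gapless** if $\varrho(m)>0$ for every $m>0$. It creates a **massless particle** if $Z>0$. By Gauss's law the polarization of this particle is a $p$-form transverse to its momentum. For $d=4$ and $p=1$ it therefore has helicity $\pm1$.

### 2.2 The charged operator

Fix a smooth, closed, connected, oriented $p$-manifold $C$ in space. Choose a smooth compactly supported $p$-form $f$ which is closed within a distance $r$ of $C$ and has $\oint_Cf=1$. For example, pull the normalized volume form of $C$ back to a tube and cut it off.

Now scale everything by $R$ and define the smeared flux

$$
Q(t)=\sum_I\int d^Dx\;R^{-p}f_I(x/R)\,E^I(t,x),\qquad Q=Q(0).
$$

Let $W=W_R$ have charge $q>0$ and be localized at $t=0$ within a distance $rR/2$ of $RC$. We assume that $\langle W\rangle\ne0$, and that $W$ is regulated so that $W\Omega$ and $W^\dagger\Omega$ are normalizable. The regulator is otherwise arbitrary.

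The Ward identity gives $[Q,W]=qW$. By conservation, $\dot Q$ involves only $df$, so it is supported at least $rR/2$ away from $W$. Causality then gives

$$
\langle[Q(t),W]\rangle=q\langle W\rangle\qquad\text{for }|t|<\tau R,\quad\tau=r/2,\tag{2.2}
$$

as a distribution in $t$. This is the precise meaning of "localized and charged" that we will use.

Let $P_\omega$ project onto the states orthogonal to $\Omega$ with energy at most $\omega$. Define

$$
\nu(\omega)=\|P_\omega Q\Omega\|^2,\qquad
\sigma(\omega)=\frac{\|P_\omega W\Omega\|^2+\|P_\omega W^\dagger\Omega\|^2}{2|\langle W\rangle|^2}.
$$

The vector $P_\omega Q\Omega$ exists by (2.1), even if $Q\Omega$ does not. A positive matrix is bounded by its trace, and $|k|\le\omega_k$. Rescaling $k$ in (2.1) therefore gives

$$
\nu(\omega)\le K\,R^{d-2p-2}\varrho(\omega),\qquad K=\frac{n_p}{2}\int\frac{d^Dk}{(2\pi)^D}\,|k|\,|\hat f(k)|^2.\tag{2.3}
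$$

The Laplace transform of $\sigma$ is the connected correlator of the loop with its mirror image at Euclidean distance $s$:

$$
G_R(s)=\int e^{-s\omega}d\sigma(\omega)=\frac{\langle W^\dagger e^{-sH}W\rangle+\langle We^{-sH}W^\dagger\rangle}{2|\langle W\rangle|^2}-1.
$$

Note that any perimeter counterterm cancels in $G_R$. Positivity of $d\sigma$ implies

$$
\sigma(\omega)\le e^{s\omega}G_R(s)\qquad\text{for all }s\ge0.\tag{2.4}
$$

### 2.3 Two laws for the broken phase

We will use two notions of symmetry breaking. Each needs to hold only along some sequence $R\to\infty$.

1. **Factorized perimeter law** (for $p=1$). We have $\|W\|\le1$, and for some $\kappa$ and every fixed $s>0$,
$$
|\langle W\rangle|\ge e^{-\kappa L-o(R)},\qquad
\langle W^\dagger e^{-sRH}W\rangle+\langle We^{-sRH}W^\dagger\rangle\le e^{-2\kappa L+o(R)}.\tag{2.5}
$$
This asks the same local counterterm to work for curves with one and with two components.

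2. **Coulomb law** (for any $p$). For some positive constants $A,B,b$,
$$
G_R(sR)\le B\,R^{2p+2-d}\exp(As^{-b})\qquad\text{for }0<s\le1.\tag{2.6}
$$
For lines in four dimensions, this says that the normalized two-loop correlator stays bounded as the configuration is scaled up. It may be very singular as the loops approach each other.

## 3. Goldstone's theorem

### 3.1 Interlude: an uncertainty principle for flux

Relation (2.2) says that a certain function is constant over a long time. It must then be made either of low frequencies or of very large high-frequency contributions. The following lemma makes this quantitative. It does not use Lorentz invariance.

**Lemma.** *Suppose that $\mathrm{Re}\big(\langle[Q(t),W]\rangle/\langle W\rangle\big)\ge q$ for $|t|<T$, and set $\Phi=\nu\sigma/q^2$. For any $m>0$,*

$$
\Lambda(m)\equiv\int_m^\infty\frac{d\omega}{\omega^2}\log\big(2+\Phi(\omega)\big)\le\frac T{40}
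\quad\Longrightarrow\quad\Phi(m)\ge\frac1{16}.\tag{3.1}
$$

**Proof.** We build a window in time that suppresses each high-energy shell by just enough. For $j\ge0$, let $m_j=2^jm$ and

$$
N_j=\Big\lceil(j+3)\log2+\tfrac12\log\big(2+\Phi(m_{j+1})\big)\Big\rceil.
$$

Since $\Phi$ is nondecreasing,

$$
\frac{\log(2+\Phi(m_{j+1}))}{m_j}\le4\int_{m_{j+1}}^{m_{j+2}}\frac{d\omega}{\omega^2}\log(2+\Phi(\omega)).
$$

We also have $\Lambda(m)\ge(\log2)/m$. Hence

$$
\sum_j\frac{N_j}{m_j}\le\frac{8\log2+2}{m}+2\Lambda(m)\le13\,\Lambda(m).
$$

Let $h$ be the convolution of $N_j$ normalized boxes of half-width $3/m_j$, taken over all $j$. Its Fourier transform is

$$
\hat h(\omega)=\prod_{j\ge0}\left(\frac{\sin(3\omega/m_j)}{3\omega/m_j}\right)^{N_j}.
$$

This decays faster than any power, so $h$ is smooth. It is nonnegative, has integral one, and is supported in $|t|\le39\Lambda(m)<T$. Moreover $|\hat h|\le1$ everywhere, and $|\hat h(\omega)|\le e^{-N_j}$ for $\omega\ge m_j$.

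Put $Q_h=\int dt\,h(t)Q(t)$, so that $Q_h\Omega=\hat h(H)Q\Omega$. The hypothesis gives

$$
q\,|\langle W\rangle|\le\big|\langle Q_h\Omega|W\Omega\rangle-\langle W^\dagger\Omega|Q_h\Omega\rangle\big|.\tag{3.2}
$$

The vacuum cancels between the two terms. Split the remaining states into the energy shells $[0,m]$ and $(m_j,m_{j+1}]$, and apply Cauchy–Schwarz in each. Dividing by $q|\langle W\rangle|$, we find

$$
1\le2\sqrt{\Phi(m)}+2\sum_je^{-N_j}\sqrt{\Phi(m_{j+1})}\le2\sqrt{\Phi(m)}+\sum_j2^{-j-2}.
$$

The last sum is $1/2$, which proves the claim. ∎

### 3.2 Goldstone's theorem: gaplessness

**Theorem 1.** *If a charged line operator obeys the factorized perimeter law (2.5), the current is gapless. There is no restriction on the size of $\kappa$.*

**Proof.** The law (2.5) gives $G_R(0)\le|\langle W\rangle|^{-2}\le e^{\kappa'R}$ for some $\kappa'>0$. It also gives $G_R(sR)\le e^{o(R)}$ for each fixed $s>0$. Use both bounds in (2.4), and bound $\nu$ polynomially by (2.3). Then, uniformly in $\omega$,

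$$
\log(2+\Phi(\omega))\le R\min(\kappa',s\omega)+o(R)+\text{const}\cdot\log\big(R(2+\omega)\big).
$$

Fix $m>0$ and take $s<\kappa'/m$. Integrating,

$$
\limsup_{R\to\infty}\frac{\Lambda(m)}R\le\int_m^\infty\frac{d\omega}{\omega^2}\min(\kappa',s\omega)=s\left(1+\log\frac{\kappa'}{sm}\right).
$$

The right side tends to zero as $s\to0$. Thus $\Lambda(m)\le\tau R/40$ for large $R$, and the Lemma gives $\nu(m)>0$. By (2.3), $\varrho(m)>0$. ∎

Note that the dangerous perimeter coefficient of Section 1.1 has ended up inside a logarithm.

### 3.3 Goldstone's theorem: the massless particle

**Theorem 2.**

*(i) The Coulomb law (2.6) implies*

$$
Z\ge c\,q^2/B>0,
$$

*where $c$ depends only on $d,p,f,\tau,A$ and $b$.*

*(ii) If instead (2.6) holds for all large $R$ with the prefactor $BR^{2p+2-d}$ replaced by $R^\gamma$, then*

$$
\varrho(m)\ge m^{\,d-2p-2+\gamma+o(1)}\qquad\text{as }m\to0.
$$

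**Proof.** Write $\varepsilon_R$ for the prefactor, and let $\eta=b/(b+1)<1$. For $x\ge1$, use (2.4) at energy $x/R$ and distance $Rx^{-1/(b+1)}$. Together with (2.3), this gives

$$
\Phi(x/R)\le\frac K{q^2}\,R^{d-2p-2}\varepsilon_R\;\varrho(x/R)\,e^{(1+A)x^\eta}.\tag{3.3}
$$

A change of variables in (3.1) gives

$$
\frac{\Lambda(x_0/R)}R=\int_{x_0}^\infty\frac{dx}{x^2}\log\big(2+\Phi(x/R)\big).\tag{3.4}
$$

*(i)* Here $R^{d-2p-2}\varepsilon_R=B$. We may assume $KBZ\le q^2$, since otherwise we are done. Because $\eta<1$, we can fix $x_0\ge1$ such that

$$
\int_{x_0}^\infty\frac{dx}{x^2}\log\big(2+e^{(1+A)x^\eta}\big)<\frac\tau{40}.
$$

As $R\to\infty$ we have $\varrho(x/R)\to Z$. For $R\ge1$ we also have $\varrho(x/R)\le\varrho(x)$, which grows polynomially. Dominated convergence then shows that (3.4) is below $\tau/40$ for large $R$.

The Lemma gives $\Phi(x_0/R)\ge1/16$. Inserting this in (3.3) and sending $R\to\infty$, we obtain

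$$
Z\ge\frac{q^2}{16KB}\,e^{-(1+A)x_0^\eta}.
$$

*(ii)* Let $\gamma'=d-2p-2+\gamma$, and take $x_0=\lambda\log R$. By (3.3), the integral (3.4) is at most $|\gamma'|/\lambda+o(1)$. This is below $\tau/40$ for a large fixed $\lambda$. At $m=\lambda(\log R)/R$, the Lemma and (3.3) then give

$$
\varrho(m)\ge\frac{q^2}{16K}\,R^{-\gamma'}e^{-(1+A)(\lambda\log R)^\eta}=m^{\gamma'+o(1)}.\qquad∎
$$

Part (i) derives the pole from the order parameter. Since $\varrho$ is bounded near zero, part (ii) also shows that $\gamma\ge2p+2-d$. The normalized two-loop correlator can never decay with a faster power than Coulomb's.

### 3.4 The best constant

For bounded operators we can find the constant. Let $\Gamma$ be an open tube around $C$, contained with its closure in a larger tubular neighbourhood. A **unit current** is a smooth divergence-free $p$-vector field $j$, compactly supported in $\Gamma$, that pairs to one with closed forms of unit period. Define

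$$
u(j)=\int\frac{d^Dk}{(2\pi)^D}\frac{|\hat j|^2}{2|k|},\qquad
v(f)=\int\frac{d^Dk}{(2\pi)^D}\frac{|k|\,|\hat f|^2}{2},\qquad
u_\Gamma=\inf_{j\ \text{unit}}u(j).
$$

Pairing with any fixed $f$ that is closed on $\Gamma$ and has unit period gives $1\le4u(j)v(f)$, so $u_\Gamma>0$.

**Theorem 3.** *Let $\|W_R\|\le1$, and let $W_R$ be localized in $R\Gamma'$, where $\Gamma'\supset C$ is a compact subset of $\Gamma$. If $d=2p+2$, assume also parity invariance. Then*

$$
\liminf_{R\to\infty}R^{d-2p-2}\left(\frac1{|\langle W_R\rangle|^2}-1\right)\ge\frac{q^2u_\Gamma}{Z},\tag{3.5}
$$

*where the right side is infinite if $Z=0$.*

**Proof.** Let $f$ be closed near $\Gamma'$ with unit period, so that (2.2) holds for some $\tau>0$. Take a smooth window $h(t)=R^{-1}h_1(t/R)$, with $h_1\ge0$ of integral one and supported in $(-\tau,\tau)$. Then (3.2) gives

$$
q^2|\langle W\rangle|^2\le4\|Q_h\Omega\|^2\big(1-|\langle W\rangle|^2\big).\tag{3.6}
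$$

As in (2.3), the masses $\mu>0$ contribute to $R^{2p+2-d}\|Q_h\Omega\|^2$ at most

$$
K\int_{\mu>0}\rho(d\mu)\sup_{\omega\ge\mu}|\hat h_1(R\omega)|^2 .
$$

This tends to zero by dominated convergence.

On the massless shell, the transverse $p$-forms are irreducible under $SO(d-2)$ unless $d=2p+2$, and they are always irreducible under $O(d-2)$. The polarization matrix is therefore $Z|k|^2$ times the transverse projector, and it contributes at most $Zv(f)$. By (3.6), the left side of (3.5) is at least $q^2/(4Zv(f))$.

It remains to choose $f$. The closure of the unit currents in the norm $\sqrt u$ is an affine subspace of a Hilbert space. Its shortest element $j_*$ has inner product $u_\Gamma$ with every unit current. Define

$$
\hat f_*=\frac{\hat j_*}{2|k|\,u_\Gamma}.
$$

Then $f_*$ pairs to one with every unit current, and hence to zero with every divergence compactly supported in $\Gamma$. So it is closed in $\Gamma$ and has unit period. Directly, $v(f_*)=1/(4u_\Gamma)$.

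Finally, mollify $f_*$ and cut it off at large radius. This preserves closedness near $\Gamma'$ and the period. For $D\ge2$ it converges in the homogeneous Sobolev norm $\sqrt v$. ∎

## 4. Applications

### 4.1 Ordinary symmetries

Take $p=0$ and let $W$ be a smeared scalar field. Its own Källén–Lehmann representation gives $G_R(s)\le\text{const}\cdot s^{2-d}$. The Coulomb law is thus automatic, and Theorem 2 reduces to the classic result of [11]. This is why no second hypothesis appears in the ordinary Goldstone theorem.

### 4.2 Free electromagnetism

In $p$-form Maxwell theory with $J=F/e^2$, the measure $\rho$ is concentrated at zero mass, with $Z=1/e^2$. For the Wilson operator,

$$
G_R(s)=\exp\big(q^2e^2I_R(s)\big)-1,
$$

where $I_R(s)$ is the massless Euclidean propagator integrated over $RC$ and its mirror image.

The propagator is at most a constant times $s^{2-d}$, so $I_R(sR)\le\text{const}\cdot R^{2p+2-d}s^{2-d}$. Using $e^x-1\le xe^x$, we obtain the Coulomb law (2.6) whenever $d\ge2p+2$. This range includes line operators in every $d\ge4$. For these, the usual perimeter law for a smeared loop then also gives (2.5).

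Now take the thick operator $W=\exp(iq\int j_R\cdot A)$, where $j_R$ is a unit current scaled by $R$. It satisfies

$$
|\langle W\rangle|^{-2}=\exp\big(q^2u(j)R^{2p+2-d}/Z\big).
$$

Thus the constant in (3.5) is optimal for $d>2p+2$. For the four-dimensional photon it is optimal to leading order in $e^2$.

### 4.3 Electrodynamics coupled to matter

Charged matter leaves only the magnetic current conserved, and the theorems need no more than that. In any such four-dimensional Wightman theory, a Coulomb law for 't Hooft loops implies a massless photon.

As a heuristic illustration, consider massless QED, where the running coupling sends $Z$ to zero [5,6]. The magnetic coupling grows logarithmically, so one expects $\log G_R(sR)\sim\log R$. This satisfies the two-loop bound of Theorem 1, but it violates (2.6), as Theorem 2 says it must. The gap between the two conclusions is therefore physically meaningful.

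### 4.4 Gauge theory on the lattice

Put an integer-valued electric field $E_\ell$ on each link of a box in $\mathbb Z^D$, using either rotors or finite spins. Consider

$$
H=g^2\sum_\ell E_\ell^2+\sum_Xh_X,
$$

where the sets $X$ have bounded diameter, and $h_X$ and $[h_X,E_\ell]$ are uniformly bounded. Each $h_X$ commutes with the Gauss operators $(\nabla\cdot E)_x$.

Let $\Omega$ be a ground state in a fixed Gauss sector, with energy set to zero and with $\langle E_\ell^2\rangle$ uniformly bounded. Let $W_R$ be supported on a lattice approximation to $RC$, and let it raise the flux on each link of that loop by $q$. Set $Q=\sum_\ell f_\ell E_\ell$, where $f_\ell$ is the integral of the scaled form $f$ along $\ell$. The box may depend on $R$ but must contain the support of this form.

**Theorem 4.** *Suppose (2.5) holds. Then for every $m>0$ and all large $R$, the state $Q\Omega$ has a nonzero component orthogonal to $\Omega$ with energy at most $m$.*

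**Proof.** We have $[Q,W]=qW$. If $X$ lies within $rR/2$ of the loop, then $f_\ell$ is a gradient on a small cube containing $X$. So $Q$ differs from a combination of Gauss operators only on links outside $X$, and it commutes with $h_X$. Hence $\dot Q$ is a sum of $O(R^D)$ bounded local terms, each at least $rR/2$ from the loop.

We use the Lieb–Robinson bound of [15, Corollary 2.2], which allows unbounded on-site terms. For finite-range interactions it states that for **every** $a>0$ there are constants $c_a,v_a$ with

$$
\|[O(t),W]\|\le c_a\,|\mathrm{supp}\,O|\,\|O\|\,\|W\|\,e^{-a(\mathrm{dist}(O,W)-v_a|t|)}.
$$

For $|t|<rR/(4v_a)$, integrating $[\dot Q(t),W]$ gives

$$
\|[Q(t),W]-qW\|\le\mathrm{poly}(R)\,e^{-arR/4}.
$$

By (2.5), we can fix $a$ so that this is at most $q|\langle W\rangle|/2$ for large $R$. The Lemma then applies with charge $q/2$ and $T=rR/(4v_a)$. Since $\nu\le\langle Q^2\rangle\le\mathrm{poly}(R)$, the proof of Theorem 1 goes through unchanged. ∎

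The excitation is created by $Q$, so it lies in the same Gauss sector as the ground state.

### 4.5 Perimeter laws in gapped phases

We needed $a$ to be large compared with the perimeter coefficient. One might suspect a defect of the proof, since the lattice Goldstone theorem for ordinary symmetries tolerates long tails in the interaction [16]. In fact the restriction is essential.

Use rotors, with $E_\ell=-i\partial_\ell$ and $\partial_\ell=\partial/\partial A_\ell$. For a self-avoiding loop $\gamma$ of length $|\gamma|$, write $W(\gamma)=e^{i\theta_\gamma}$ with $\theta_\gamma=\oint_\gamma A$.

**A solvable example.** Take disjoint loops $\gamma_n$ of lengths $L_n\to\infty$, approximating dilates of $C$. For large $\kappa$, set

$$
H=\sum_\ell E_\ell^2-2\sum_n\epsilon_n\cos\theta_{\gamma_n},\qquad\epsilon_n=e^{-\kappa L_n}.
$$

Different loops decouple, so the ground state is unique and the gap is at least $1-4\max_n\epsilon_n$.

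In the gauge-invariant sector, all links of $\gamma_n$ carry the same flux $N$, with Hamiltonian $L_nN^2-2\epsilon_n\cos\theta$. Perturbation theory for this single rotor gives $\langle W(\gamma_n)\rangle=(2\epsilon_n/L_n)(1+o(1))$. The loop operator acts within this rotor, whose gap is at least $L_n-4\epsilon_n$. Therefore

$$
G_R(s)\le|\langle W\rangle|^{-2}e^{-(L_n-4\epsilon_n)s}.
$$

Since $L_n$ is of order $R$, the full law (2.5) holds in a gapped system. Finite range cannot be relaxed to exponential decay in Theorem 4.

**A homogeneous example.** We can also arrange a perimeter law for all loops at once. In any box, define

$$
U=\sum_\gamma e^{-\kappa|\gamma|}\cos\theta_\gamma,\qquad
H=\sum_\ell\Big(E_\ell^2+\tfrac12\partial_\ell^2U+\tfrac14(\partial_\ell U)^2\Big),\tag{4.1}
$$

where $\gamma$ runs over all unoriented self-avoiding loops.

Every term commutes with the Gauss operators, so the 1-form symmetry is exact. Every interaction lives on one loop or on two overlapping loops, with a coefficient exponentially small in their total length. Away from the boundary, the couplings respect all lattice symmetries.

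**Theorem 5.** *For large $\kappa$ and in every box, (4.1) has a unique ground state and a gap of at least $1/2$. Every self-avoiding loop satisfies*

$$
\langle W(\gamma)\rangle\ge\tfrac13\,e^{-\kappa|\gamma|}.
$$

**Proof.** We have $H=\sum_\ell b_\ell^\dagger b_\ell$ with $b_\ell=\partial_\ell-\frac12\partial_\ell U$. The unique ground state is $\Omega\propto e^{U/2}$. On states $\psi\Omega$, $H$ acts as $-\mathcal L$, where $\mathcal L=\Delta+\nabla U\cdot\nabla$ is symmetric for the measure $d\pi\propto e^UdA$.

To bound the gap we use a standard argument [17]. At most $(2D)^n$ loops of length $n$ pass through a given link. So for large $\kappa$,

$$
\delta\equiv\sup_\ell\sum_{\gamma\ni\ell}|\gamma|e^{-\kappa|\gamma|}\le\tfrac16.
$$

The Hessian of $U$ then has norm at most $\delta$, and $U$ varies by at most $2\delta$ as any one angle is changed.

The function $\partial_\ell\psi$ has zero average over $A_\ell$. The Poincaré inequality on the circle therefore gives

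$$
\int(\partial_\ell^2\psi)^2d\pi\ge e^{-2\delta}\int(\partial_\ell\psi)^2d\pi
$$

for real $\psi$. Integrating by parts and dropping the mixed second derivatives of $\psi$,

$$
\int(\mathcal L\psi)^2d\pi=\int\big(|\nabla^2\psi|^2-\nabla\psi\cdot\nabla^2U\,\nabla\psi\big)d\pi\ge(e^{-2\delta}-\delta)\int|\nabla\psi|^2d\pi.
$$

For an eigenfunction with energy $\lambda>0$, this reads $\lambda\ge e^{-2\delta}-\delta\ge1/2$.

For the loops we use Ginibre's inequality [18]. It states that for a weight $\exp(\sum_\gamma t_\gamma\cos\theta_\gamma)$ with all $t_\gamma\ge0$, each $\langle\cos\theta_\gamma\rangle$ is nondecreasing in every coupling. Switch off all couplings except that of $\gamma$. With $\epsilon=e^{-\kappa|\gamma|}\le1$, we obtain in terms of modified Bessel functions

$$
\langle W(\gamma)\rangle\ge I_1(\epsilon)/I_0(\epsilon)\ge\epsilon/3.\qquad∎
$$

The weights in $U$ imitate those of heavy charged matter, which is well known to produce a perimeter law in a gapped phase [19]. They also recall the dressed gauge invariance of [20]. Here, however, there is no matter and Gauss's law is exact. The Ward identity holds, and yet there is no Goldstone mode.

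**Conclusions:** The photon can indeed be derived as a Goldstone boson. The derivation rests on causality and on the correlation of two loops, as well as on the expectation value of one. We have left the following questions open.

- We have not shown that a perimeter law for a single loop suffices in a relativistic theory. Theorem 5 does not exclude this. Theorem 1 shows that a counterexample would need $G_R(sR)$ to grow exponentially in $R$ for some $s$.
- For $d<2p+2$, even the free theory violates (2.6), so Theorem 2 does not describe those broken phases. Wrapping $p-1$ directions on a torus gives line operators in $d-p+1$ dimensions, which is at least four when $d\ge p+3$. Our theorems then concern only the compactified theory.
- For the four-dimensional photon, we do not know whether (3.5) can be improved to the exponential form found in the free theory.
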